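\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\coker}{coker}
\newcommand{\tExt}{\widetilde{\operatorname{Ext}}{}}
\newcommand{\tTor}{\widetilde{\operatorname{Tor}}{}}
\newcommand{\Rh}{\widehat R}
\newcommand{\cR}{\mathcal R}

\title{Duality and Quadratic Forms over Laurent Rings via a Simplex}
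\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three theorems of Ruba and Yang on sesquilinear pairings over Laurent polynomial rings. Exactness of the cellular resolution of the character module is reduced to the cohomology of a cube relative to its boundary. Poincar\'e duality is obtained by comparing this resolution with its character dual. The same comparison shows that the cup product may be replaced by the exterior product on the faces of a single simplex. The quadratic refinement then becomes a sum over unordered pairs of disjoint faces, and its invariance follows by exchanging two indices. The proofs use no double complexes, equivariant cohomology or higher cup products. An appendix shows that the resulting quadratic form equals that of Ruba and Yang.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

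\section{Introduction}

This article concerns the duality theory of Ruba and Yang \cite{RY} for nondegenerate sesquilinear pairings over a Laurent polynomial ring. They attach homological defects to such a pairing, prove that defects in complementary degrees are dual, and refine the middle-degree pairing to a quadratic form. Our purpose is to prove these theorems, in the same generality, by simpler means.

The main change is the choice of a cell structure on the sphere at infinity. The one in \cite{RY} is centrally symmetric, and its cup product is commutative only up to homotopy. We use the boundary of a simplex, where the pairing has a strictly symmetric or skew-symmetric formula. Section~\ref{sec:results} states the results, and Section~\ref{sec:earlier} describes their background and the sources of our methods.

\subsection{Main results}\label{sec:results}

Throughout, $k=\mathbb Z/n\mathbb Z$ with $n\ge2$, $\Lambda=\mathbb Z^d$ with $d\ge1$, and $R=k[\Lambda]$, with involution $\overline{x^\lambda}=x^{-\lambda}$. The $R$-module of all formal series $f=\sum_{\lambda\in\Lambda}f_\lambda x^\lambda$ is denoted by $\Rh$, and $f_0$ is the \emph{scalar part} of $f$. Unadorned $\otimes$, $\Hom$, $\Ext$ and $\Tor$ are over $R$. If $X$ is a module, $\overline X$ is its conjugate, and
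\begin{equation}
X^*=\Hom(\overline X,R),\qquad X^\#=\Hom_k(X,k),\qquad (r\varphi)(y)=\varphi(\overline r y)\quad\text{for }\varphi\in X^\#.
\end{equation}

For a rational polyhedral cone $\sigma\subset\mathbb R^d$, let $\cR(\sigma)\subset\Rh$ be the submodule generated by the series with support in $\sigma$. By a \emph{fan} we always mean a finite complete fan of strongly convex rational polyhedral cones. A fan $\Sigma$ divides the sphere $S^{d-1}$ of directions into cells, with cones of dimension $i$ giving cells of dimension $i-1$. Put
\begin{equation}
E^i=\bigoplus_{\sigma\in\Sigma,\ \dim\sigma=i}\cR(\sigma)\quad(0\le i\le d),\qquad E^{d+1}=\Rh .
\end{equation}
Thus $E^0=R$, and $E^1,\dots,E^d$ are the modules $C^0(\Sigma;\cR),\dots,C^{d-1}(\Sigma;\cR)$ of \cite{RY}. The cellular coboundary and integration over the sphere make $E=E(\Sigma)$ a complex.

\begin{maintheorem}\label{thm:A}
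For every fan $\Sigma$, the complex
\begin{equation}
0\longrightarrow R\longrightarrow E^1\longrightarrow\cdots\longrightarrow E^d\longrightarrow\Rh\longrightarrow0
\end{equation}
is exact, and $E^1,\dots,E^d$ are flat. No flat resolution of $\Rh$ is shorter than this one.
\end{maintheorem}

The proof of exactness in \cite{RY} filters the complex by cones and identifies the graded pieces using quotient fans. We look at one monomial at a time instead.

A \emph{duality pair} is a pair of finitely generated modules $M,N$ with a form $\Omega\colon M\times N\to R$, antilinear in $M$ and linear in $N$, such that the induced maps $N\to M^*$ and $M\to N^*$ are injective. Its \emph{defects} are
\begin{equation}
\tExt^0(\overline M,R)=\coker(N\to M^*),\qquad
\tTor_0(\Rh,M)=\ker(\Rh\otimes M\to N^\#),
\end{equation}
together with $\tExt^p=\Ext^p$ and $\tTor_p=\Tor_p$ for $p>0$, and likewise with $M$ and $N$ exchanged. The second map sends $f\otimes y$ to the functional $z\mapsto(\overline f\,\Omega(y,z))_0$.

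\begin{maintheorem}\label{thm:B}
Let $(M,N,\Omega)$ be a duality pair and $0\le p\le d-1$. The cup product of a centrally symmetric simplicial fan induces a sesquilinear pairing
\begin{equation}
\Br_p\colon\tTor_p(\Rh,M)\times\tTor_{d-p-1}(\Rh,N)\longrightarrow\Rh,
\end{equation}
and there is a canonical homomorphism
\begin{equation}
\kappa_p\colon\tTor_p(\Rh,N)\longrightarrow\tExt^{d-p-1}(\overline M,R).
\end{equation}
Neither depends on the fan. If all the modules $\tExt^j(\overline M,R)$ have finite length, then $\kappa_p$ is bijective and $\Br_p$ is perfect, that is, it identifies each of its two arguments with the $\#$-dual of the other.
\end{maintheorem}

In \cite{RY}, $\kappa$ is an edge map of a double complex, and it is related to the cup product by a descent through that complex. Here the theorem follows from one commutative square. The square also shows that $\Br$ can be computed from any pairing on $E$ that satisfies Stokes' formula.

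Now let $P$ be a finitely generated module with a nondegenerate form satisfying $\Omega(y,z)=\varepsilon\,\overline{\Omega(z,y)}$, where $\varepsilon=\pm1$. Set $m=\lceil d/2\rceil$. There are two situations that give a bilinear form $b\colon A\times A\to k$ in the middle degree.
\begin{enumerate}[(a)]
\item The dimension $d$ is odd. For the duality pair $(P,P,\Omega)$, set
\[
A=\tTor_{m-1}(\Rh,P),\qquad b(u,v)=\Br_{m-1}(u,v)_0 .
\]
\item The dimension $d$ is even, $P$ is free, $P\to P^*$ is bijective, and $L=L^\perp\subset P$ is a Lagrangian submodule. Then $(Q,L)$, with $Q=P/L$, is a duality pair. With $\partial\colon\tTor_m(\Rh,Q)\to\tTor_{m-1}(\Rh,L)$ the connecting map, set
\[
A=\tTor_m(\Rh,Q),\qquad b(u,v)=\Br_m(u,\partial v)_0 .
\]
\end{enumerate}

\begin{maintheorem}\label{thm:C}
In both situations, $b$ is alternating if $\varepsilon=-(-1)^m$ and symmetric if $\varepsilon=(-1)^m$. In the symmetric case, assume for $d\le2$ that $\Omega(y,y)_0=0$ for all $y\in P$. Then there is a distinguished function $q\colon A\to k$ with
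\begin{equation}
q(cu)=c^2q(u),\qquad q(u+v)-q(u)-q(v)=b(u,v)\qquad(c\in k,\ u,v\in A).
\end{equation}
It is given by
\begin{equation}\label{eq:intro-q}
q([\alpha])=\sum_{\{I,J\}}s(I,J)\,\Omega(\alpha_I,\alpha_J)_0 .
\end{equation}
Here $\alpha$ is a representative on the fan of a simplex with vertices $0,\dots,d$, the sum is over unordered pairs of disjoint $m$-element sets of vertices, and $s(I,J)$ is the permutation sign defined in Section~\ref{sec:construction}.
\end{maintheorem}

The condition $\varepsilon=(-1)^m$ reads $\varepsilon(-1)^{(d-1)/2}=-1$ in (a) and $\varepsilon(-1)^{d/2}=1$ in (b), as in \cite{RY}. There the two cases are treated separately, by building equivariant cocycles from Steenrod's higher cup products. Formula \eqref{eq:intro-q} covers both cases, and its proof is a cancellation of terms in pairs.

Sections~\ref{sec:resolution}, \ref{sec:duality} and~\ref{sec:quadratic} prove Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}, respectively. They rely on no result of \cite{RY}. Appendix~\ref{app} shows that $q$ is independent of the simplex and equals the form defined in \cite{RY}. Higher cup products appear only there, because that definition is written in terms of them.

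\subsection{Motivation and earlier work}\label{sec:earlier}

The theory comes from translation-invariant Pauli stabilizer codes, described by modules over $R$ following Haah \cite{Haah13}. In that setting $\Br$ is the braiding of excitations, introduced in \cite{RY24}, and $q$ is their topological spin. For $d=2$, formula \eqref{eq:intro-q} is the T-junction formula \cite{LW,Haah21}. Quadratic forms for $d=1$ were constructed in \cite{RY25}.

The three theorems, the complex $E$, the cup product pairing, and the idea of halving a form by means of a free involution are due to Ruba and Yang \cite{RY}. Lemmas~\ref{lem:flat} and~\ref{lem:finite} below are also theirs, and we reprove them by the same arguments. Related rings of series attached to the cones of a fan were used by H\"uttemann and Quinn \cite{HQ} to detect finiteness of chain complexes. Computing a complex indexed by a fan one lattice point at a time is a standard device of toric geometry; see \cite[\S3.5]{Fulton} and \cite{Hu}.

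Sums over unordered pairs of disjoint simplices go back to van Kampen's embedding obstruction \cite{vK}. The deleted product, which we use in the appendix, belongs to the same circle of ideas \cite{Shapiro,Melikhov}. In physics, the statistics of extended excitations has been studied on simplicial complexes, and on the boundary of a simplex in particular \cite{KLXHC,Xue,Feng}. We are not aware of an earlier use of \eqref{eq:intro-q} for duality defects with $d\ge3$.

\section{Resolution of the character module}\label{sec:resolution}

\subsection{Character modules}

Taking scalar parts identifies $\Hom(\overline X,\Rh)$ with $X^\#$. The inverse sends $\varphi$ to the map $y\mapsto\sum_\lambda\varphi(x^\lambda y)x^\lambda$. In particular $R^\#=\Rh$, and a sesquilinear pairing with values in $\Rh$ is determined by its scalar part.

The functor $(-)^\#$ is exact because $k$ is self-injective. The biduality map $X\to X^{\#\#}$ is injective, and it is bijective if $X$ is finite. Tensor--Hom adjunction gives
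\begin{equation}\label{eq:adjunction}
\Hom(\overline M,X^\#)=(X\otimes M)^\#
\end{equation}
for all modules $M$ and $X$. Hence $X^\#$ is injective when $X$ is flat. This applies to $\Rh=R^\#$.

\subsection{Series supported near a cone}

\begin{lem}\label{lem:support}
A series lies in $\cR(\sigma)$ if and only if its support is within a bounded distance of $\sigma$.
\end{lem}

\begin{proof}
Necessity is clear. Conversely, let $v_1,\dots,v_s\in\Lambda$ generate $\sigma$. If $\lambda\in\Lambda$ is within a given distance of $\sum t_iv_i$, with $t_i\ge0$, then $\lambda-\sum\lfloor t_i\rfloor v_i$ belongs to a fixed finite subset of $\Lambda$. So the support is covered by finitely many lattice translates of $\sigma$, and we split the series accordingly.
\end{proof}

If $\sigma\cap\tau=\{0\}$, the points within a given distance of both cones form a bounded set. Therefore the product
\begin{equation}\label{eq:product}
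\overline f g=\sum_\lambda\Big(\sum_\mu f_\mu g_{\mu+\lambda}\Big)x^\lambda,\qquad f\in\cR(\sigma),\quad g\in\cR(\tau),
\end{equation}
is defined. For a strongly convex cone $\tau$, the case $\sigma=-\tau$ makes $\cR(\tau)$ an $R$-algebra.

\begin{lem}\label{lem:flat}
If $\sigma$ is strongly convex, then $\cR(\sigma)$ is flat over $R$.
\end{lem}

\begin{proof}
The monoid $S=\sigma\cap\Lambda$ is finitely generated by Gordan's lemma, so $k[S]$ is Noetherian. By strong convexity, the ring $k[[S]]$ of series supported in $S$ is the completion of $k[S]$ at the ideal generated by the nonconstant monomials. It is thus flat over $k[S]$ \cite[Proposition~10.14]{AM}, and $R\otimes_{k[S]}k[[S]]$ is flat over $R$.

This tensor product is $\cR(\sigma)$. Indeed, inverting the monomials of $S$ turns $k[S]$ into $k[S-S]$ and $k[[S]]$ into the union of its translates by $-S$. Then $R$ is free over $k[S-S]$ on coset representatives, and different cosets give disjoint supports.
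\end{proof}

\begin{lem}\label{lem:finite}
A module $X$ of finite length is finite, and $E^i\otimes X=0$ for $1\le i\le d$.
\end{lem}

\begin{proof}
Simple $R$-modules are finite by the Nullstellensatz, so $X$ is finite. Given a nonzero cone $\sigma\in\Sigma$, choose $0\ne\lambda\in\sigma\cap\Lambda$. After replacing $\lambda$ by a positive multiple, $1-x^\lambda$ annihilates $X$. But this element has the inverse $\sum_{j\ge0}x^{j\lambda}$ in $\cR(\sigma)$.
\end{proof}

\subsection{The cellular flat resolution}

Orient $\mathbb R^d$ and all cones of $\Sigma$, with rays pointing outward. Cells of $S^{d-1}$ are oriented by putting the radial vector first. The differential $\delta\colon E^i\to E^{i+1}$ is the diagonal inclusion for $i=0$. For $1\le i<d$ it is the coboundary $(\delta f)_\sigma=\sum_\tau[\sigma:\tau]f_\tau$, formed with the incidence numbers of the cells. For $i=d$ it is evaluation on the fundamental cycle $[S^{d-1}]$,
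\begin{equation}
\delta f=\int f=\sum_{\dim\sigma=d}\pm f_\sigma,
\end{equation}
where the sign compares the orientations of $\sigma$ and $\mathbb R^d$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $t>0$ and $\lambda\in\Lambda$, consider the open cube $U=\lambda+(-t,t)^d$. Let $E_{t,\lambda}$ be the complex of $k$-modules
\begin{equation}
0\longrightarrow\bigoplus_{\substack{\dim\sigma=0\\ \sigma\cap U\ne\emptyset}}k\longrightarrow\cdots\longrightarrow
\bigoplus_{\substack{\dim\sigma=d\\ \sigma\cap U\ne\emptyset}}k\xrightarrow{\ \int\ }k\longrightarrow0,
\end{equation}
with the same differentials as $E$. Intersecting the faces of the closed cube $U^{\mathrm{cl}}$ with the cones of $\Sigma$ gives a cell decomposition of $U^{\mathrm{cl}}$. The cells not contained in $\partial U$ correspond exactly to the cones that meet $U$. So, up to the sign of the differential, $E_{t,\lambda}$ is the cellular cochain complex of the pair $(U^{\mathrm{cl}},\partial U)$, followed by evaluation on its fundamental class. It is exact because this pair is a $d$-ball relative to its boundary.

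Regard $E_{t,\lambda}$ as recording the coefficients of $x^\lambda$. By Lemma~\ref{lem:support}, $E$ is the increasing union
\begin{equation}
E=\bigcup_{t>0}\ \prod_{\lambda\in\Lambda}E_{t,\lambda}.
\end{equation}
Products and increasing unions of exact complexes are exact, so $E$ is exact. Flatness is Lemma~\ref{lem:flat}. Finally, for $X=R/(x_1-1,\dots,x_d-1)$, Lemma~\ref{lem:finite} gives $\Tor_d(\Rh,X)=X\ne0$, which rules out a shorter flat resolution.
\end{proof}

If $\Sigma'$ refines $\Sigma$, the transpose of the subdivision of cellular chains is a chain map
\begin{equation}\label{eq:refine}
\pi\colon E(\Sigma')\longrightarrow E(\Sigma),\qquad
(\pi f)_\sigma=\sum_{\sigma'\subset\sigma,\ \dim\sigma'=\dim\sigma}\pm f_{\sigma'},
\end{equation}
with signs comparing orientations. It is the identity on $R$ and on $\Rh$. Being a map of flat resolutions, it induces the usual identification of the Tor modules computed from the two fans. Any two fans have a common refinement, obtained by intersecting their cones.

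\section{Duality and defects}\label{sec:duality}

\subsection{Stokes pairings}

We isolate the only properties of the cup product that will be used.

\begin{defn}
A \emph{Stokes pairing} on $E$ is a family of sesquilinear maps $E^i\times E^{d+1-i}\to\Rh$, $0\le i\le d+1$, such that $\langle f,g\rangle=\overline fg$ for $i=0$ and $i=d+1$, and
\begin{equation}\label{eq:stokes}
\langle\delta f,g\rangle=(-1)^i\langle f,\delta g\rangle\qquad\text{for }f\in E^i,\ g\in E^{d-i},\ 0\le i\le d.
\end{equation}
\end{defn}

\begin{exmp}[Cup product]\label{ex:cup}
Let $\Sigma$ be simplicial and centrally symmetric. Order its rays so that antipodal rays are consecutive, and orient the cones by this order. The antipodal map $a$ then preserves the order on each cone, and $(a^*f)_\sigma=\overline{f_{-\sigma}}$ commutes with the coboundary on the sphere. The pairing of \cite{RY} is
\begin{equation}
\langle f,g\rangle=\int a^*f\smile g\qquad(1\le i\le d),
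\end{equation}
where $\smile$ is the Alexander--Whitney product, computed in the algebras $\cR(\sigma)$. Completed by $\overline fg$ for $i=0,d+1$, it is a Stokes pairing. For $0<i<d$, identity \eqref{eq:stokes} is the integral of the Leibniz rule. For $i=0$ it says $\int\overline rg=\overline r\int g$. For $i=d$ it follows from $\int a^*f=(-1)^d\,\overline{\int f}$.
\end{exmp}

Let $(M,N,\Omega)$ be a duality pair. Replace the last terms of $E\otimes M$ and $E\otimes N$ by means of the maps $\Rh\otimes M\to N^\#$ and $\Rh\otimes N\to M^\#$. This gives complexes in degrees $0,\dots,d+1$,
\begin{equation}
\begin{aligned}
E_M&\colon\quad M\longrightarrow E^1\otimes M\longrightarrow\cdots\longrightarrow E^d\otimes M\longrightarrow N^\#,\\
E_N&\colon\quad N\longrightarrow E^1\otimes N\longrightarrow\cdots\longrightarrow E^d\otimes N\longrightarrow M^\#.
\end{aligned}
\end{equation}
By Theorem~\ref{thm:A}, for $0\le p\le d-1$,
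\begin{equation}
H^{d-p}(E_M)=\tTor_p(\Rh,M),\qquad H^{p+1}(E_N)=\tTor_{d-p-1}(\Rh,N).
\end{equation}

A Stokes pairing extends to $E\otimes M$ and $E\otimes N$ by
\begin{equation}
\langle f\otimes y,g\otimes z\rangle=\Omega(y,z)\langle f,g\rangle .
\end{equation}
In the two extreme degrees this factors through the evaluation pairings on $M\times M^\#$ and $N^\#\times N$. We therefore get pairings $E_M^i\times E_N^{d+1-i}\to\Rh$ that satisfy \eqref{eq:stokes}, and these descend to cohomology. For the cup product, the induced pairing of $H^{d-p}(E_M)$ with $H^{p+1}(E_N)$ is, by definition, $\Br_p$.

\subsection{Poincar\'e duality}

Write $h=\Hom(\overline M,-)$. Let $Y$ be an exact complex $0\to Y^0\to Y^1\to\cdots$, and let $N'\to h(Y^0)$ be a homomorphism. Denote by $h(Y;N')$ the complex
\begin{equation}
N'\longrightarrow h(Y^1)\longrightarrow h(Y^2)\longrightarrow\cdots,
\end{equation}
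with $N'$ in degree $0$. Let $\tExt^p(\overline M,Y^0)$ be the cokernel of $N'\to h(Y^0)$ for $p=0$, and $\Ext^p(\overline M,Y^0)$ for $p>0$. Mapping the resolution $Y^1\to Y^2\to\cdots$ of $Y^0$ to an injective resolution gives canonical maps
\begin{equation}
\eta_Y\colon H^{p+1}\big(h(Y;N')\big)\longrightarrow\tExt^p(\overline M,Y^0),\qquad p\ge0 .
\end{equation}
We use two textbook facts \cite[Theorem~2.3.7 and Exercise~2.4.3]{Weibel}. The maps $\eta_Y$ are natural in $(Y,N')$, by the comparison theorem. They are bijective if $\Ext^j(\overline M,Y^i)=0$ for all $i,j\ge1$, because acyclic resolutions compute derived functors.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We apply these facts to $E$ and to its dual.

\emph{The complex $E$.} The maps $g\otimes z\mapsto\Omega(\cdot,z)g$, with the identity on $N$ and on $M^\#=h(\Rh)$, form a chain map $E_N\to h(E;N)$. Define $\kappa$ as the induced map on cohomology followed by $\eta_E$. Naturality with respect to \eqref{eq:refine} shows that $\kappa$ is independent of the fan.

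Suppose that all $\tExt^j(\overline M,R)$ have finite length, and let $1\le i\le d$. Since $E^i$ is flat and $M$ is finitely generated over a Noetherian ring,
\begin{equation}
\Ext^j(\overline M,E^i)=E^i\otimes\Ext^j(\overline M,R).
\end{equation}
By Lemma~\ref{lem:finite} this vanishes for $j\ge1$, and for $j=0$ it equals $E^i\otimes N$. Also $E^{d+1}=\Rh$ is injective. So $E_N\cong h(E;N)$ and $\eta_E$ is bijective. Hence $\kappa$ is bijective.

\emph{The dual complex.} We drop the finite length assumption. For a complex $X$ in degrees $0,\dots,d+1$, let $X^\#$ have $(X^{d+1-j})^\#$ in degree $j$, with $(\delta\varphi)(f)=(-1)^i\varphi(\delta f)$ for $f\in X^i$. By Theorem~\ref{thm:A}, $E^\#$ is exact and its terms in positive degrees are injective. Its term in degree $0$ is $R^{\#\#}$. By \eqref{eq:adjunction},
\begin{equation}
h(E^\#;N^{\#\#})=(E_M)^\#,
\end{equation}
where $N^{\#\#}\to h(R^{\#\#})=(\Rh\otimes M)^\#$ is dual to $\Rh\otimes M\to N^\#$. Thus $\eta_{E^\#}$ is bijective.

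\emph{Comparison.} A Stokes pairing gives a chain map $E\to E^\#$, $g\mapsto\langle\cdot,g\rangle_0$, which in degree $0$ is the biduality map $R\to R^{\#\#}$. Together with $N\to N^{\#\#}$, it induces a map $h(E;N)\to(E_M)^\#$. The composite $E_N\to(E_M)^\#$ is $\beta\mapsto\langle\cdot,\beta\rangle_0$. By naturality of $\eta$, the following square commutes:
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=large]
H^{p+1}(E_N)\arrow[r,"\kappa"]\arrow[d,"{v\mapsto\langle\cdot,v\rangle_0}"'] & \tExt^p(\overline M,R)\arrow[d]\\
H^{d-p}(E_M)^\#\arrow[r,"\eta_{E^\#}","\cong"'] & \tExt^p(\overline M,R^{\#\#}).
\end{tikzcd}
\end{equation}

The right arrow is the biduality map of $\tExt^p(\overline M,R)$. To see this, resolve $M$ by finitely generated free modules $F_j$. The source of the arrow is computed by $N\to F_0^*\to F_1^*\to\cdots$. The dual of this complex is $\cdots\to\Rh\otimes F_1\to\Rh\otimes F_0\to N^\#$. By \eqref{eq:adjunction}, its double dual is $N^{\#\#}\to\Hom(\overline F_\bullet,R^{\#\#})$, which computes the target. The map between the two complexes is biduality in each degree, and $(-)^\#$ is exact.

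Under the finite length assumption, the modules in the top row of \eqref{eq:square} are isomorphic and finite. So the right arrow is bijective, and hence so is the left. Then $H^{d-p}(E_M)$ is finite, as it embeds in its double dual. Dualizing the left arrow gives $H^{d-p}(E_M)\cong H^{p+1}(E_N)^\#$. Thus $\Br_p$ is perfect. Its independence of the fan is contained in the next proposition.
\end{proof}

\begin{prop}\label{prop:unique}
For every duality pair, all Stokes pairings on all fans induce the same pairing $\Br_p$.
\end{prop}

\begin{proof}
The top, right and bottom arrows of \eqref{eq:square} do not involve the Stokes pairing, and they determine the left arrow. This settles the case of a single fan. For two fans, pull both pairings back along \eqref{eq:refine} to a common refinement, where they are again Stokes pairings.
\end{proof}

\section{Quadratic forms}\label{sec:quadratic}

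\subsection{The fan of a simplex}

Choose a positively oriented basis $v_1,\dots,v_d$ of $\mathbb R^d$ consisting of lattice vectors, and put $v_0=-v_1-\dots-v_d$. For $I\subset[d]=\{0,\dots,d\}$, let $\sigma_I$ be the cone generated by the $v_i$ with $i\in I$. The proper subsets give a fan, whose cones we orient by the order of the indices. The remaining cone $\sigma_{[d]}$ is all of $\mathbb R^d$. Hence in \emph{every} degree $0\le i\le d+1$ we have
\begin{equation}
E^i=\bigoplus_{|I|=i}\cR(\sigma_I),\qquad
(\delta f)_I=\sum_{l\in I}\sgn(l,I\setminus l)\,f_{I\setminus l}.
\end{equation}
Here and below, $\sgn(I_1,I_2,\dots)$ is the sign of the permutation that sorts the concatenation of the disjoint sets $I_1,I_2,\dots$, each listed in increasing order.

If $I$ and $J$ are disjoint, then $\sigma_I\cap\sigma_J=\{0\}$. So \eqref{eq:product} allows us to define
\begin{equation}\label{eq:wedge}
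\langle f,g\rangle=\sum_{I\sqcup J=[d]}\sgn(I,J)\,\overline{f_I}\,g_J .
\end{equation}
This is a Stokes pairing. Indeed, the two sides of \eqref{eq:stokes} are sums of $\overline{f_I}g_J$ over partitions $[d]=I\sqcup\{l\}\sqcup J$, with coefficients $\sgn(l,I,J)$ and $(-1)^{|I|}\sgn(I,l,J)$, and these are equal. By Proposition~\ref{prop:unique}, formula \eqref{eq:wedge} computes $\Br$.

\subsection{Construction of the refinement}\label{sec:construction}

For cones with $\sigma\cap\tau=\{0\}$, define a bilinear form
\begin{equation}
\omega\colon(\cR(\sigma)\otimes P)\times(\cR(\tau)\otimes P)\longrightarrow k,\qquad
\omega(f\otimes y,g\otimes z)=\big(\overline fg\,\Omega(y,z)\big)_0 .
\end{equation}
It is compatible with inclusions of cones, and exchanging its arguments multiplies it by $\varepsilon$. We write $\Omega(\alpha_I,\alpha_J)_0$ for $\omega(\alpha_I,\alpha_J)$ in \eqref{eq:intro-q}.

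In both situations of Theorem~\ref{thm:C} we have $A=Z/Z_0$ with $Z\subset E^m\otimes P$, as follows.
\begin{enumerate}[(a)]
\item Here $Z$ consists of the cocycles of $E_P$ in degree $m$, and $Z_0=\delta(E^{m-1}\otimes P)$. On representatives, $b$ is $\langle\alpha,\beta\rangle_0$.
\item Here $Z=\{\alpha:\delta\alpha\in E^{m+1}\otimes L\}$ and $Z_0=\delta(E^{m-1}\otimes P)+E^m\otimes L$. The connecting map sends $[\beta]$ to $[\delta\beta]$, so on representatives $b$ is $\langle\alpha,\delta\beta\rangle_0$.
\end{enumerate}

Let $I,J\subset[d]$ be disjoint sets of size $m$. Their complement $C$ is empty in case (a) and is a single index in case (b). Put $s(I,J)=\sgn(I,C,J)$, so that $s(J,I)=(-1)^ms(I,J)$. By \eqref{eq:wedge}, in both cases $b$ is induced by
\begin{equation}\label{eq:B}
B(\alpha,\beta)=\sum_{(I,J)}s(I,J)\,\omega(\alpha_I,\beta_J),
\end{equation}
where the sum is over ordered pairs of such sets.

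\begin{proof}[Proof of Theorem~\ref{thm:C}]
Exchanging $I$ and $J$ in \eqref{eq:B} gives $B(\beta,\alpha)=\varepsilon(-1)^mB(\alpha,\beta)$. Note that $I\ne J$, since $m\ge1$. If $\varepsilon=-(-1)^m$, the terms $(I,J)$ and $(J,I)$ of $B(\alpha,\alpha)$ cancel, so $b$ is alternating.

If $\varepsilon=(-1)^m$, then $b$ is symmetric and those two terms are equal. We keep one of them:
\begin{equation}
q(\alpha)=\sum_{\{I,J\}}s(I,J)\,\omega(\alpha_I,\alpha_J).
\end{equation}
Clearly $q(c\alpha)=c^2q(\alpha)$ and $q(\alpha+\beta)-q(\alpha)-q(\beta)=B(\alpha,\beta)$. We already know that $B$ vanishes on $Z\times Z_0$. So $q$ descends to $A$ once it vanishes on a set of generators of $Z_0$. On $E^m\otimes L$ it vanishes term by term, because $L$ is isotropic.

It remains to show that $q(\delta\theta)=0$ for $\theta\in E^{m-1}\otimes P$. Expanding $\delta\theta$, we get
\begin{equation}
q(\delta\theta)=\sum_{\{(i,I'),\,(j,J')\}}\sgn(i,I',C,j,J')\,\omega(\theta_{I'},\theta_{J'}).
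\end{equation}
The sum is over unordered pairs in which $\{i\},I',\{j\},J'$ are disjoint and $|I'|=|J'|=m-1$, and $C$ is the complement of their union. Exchange $i$ and $j$, keeping $I'$ and $J'$ in place. This is an involution of the index set that reverses the sign of each term. If $m\ge2$, then $I'\ne J'$, so it has no fixed point and the sum is zero. If $m=1$, that is, $d\le2$, then $\theta\in P$ and every term is $\pm\Omega(\theta,\theta)_0$, which is zero by hypothesis.
\end{proof}

\begin{exmp}[T-junction and Pfaffian]
For $d=1,2,3$, respectively, $q(\alpha)$ equals
\begin{gather*}
\omega(\alpha_0,\alpha_1),\\
\omega(\alpha_1,\alpha_0)+\omega(\alpha_2,\alpha_1)+\omega(\alpha_0,\alpha_2),\\
\omega(\alpha_{01},\alpha_{23})-\omega(\alpha_{02},\alpha_{13})+\omega(\alpha_{03},\alpha_{12}).
\end{gather*}
The second line is the T-junction formula. The third has the shape of a Pfaffian, and the identity $q(\delta\theta)=0$ is then the Pl\"ucker relation.
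\end{exmp}

\appendix

\section{Comparison with the form defined by higher cup products}\label{app}

We keep the hypotheses under which $q$ is defined, and set $\chi=(-1)^d$. Cochains are now graded by the dimension $|\sigma|$ of cells of the sphere, so a representative $\alpha\in Z$ has degree $m-1$.

We recall the definition in \cite[Section~4]{RY}. Let $\Sigma$ be as in Example~\ref{ex:cup}. Choose integral chains $\gamma_i$ of degree $d-1-i$ with
\begin{equation}\label{eq:gamma}
(1+\chi a)\gamma_0=[S^{d-1}],\qquad\partial\gamma_i=\big(a-\chi(-1)^i\big)\gamma_{i+1}.
\end{equation}
With Steenrod's products $\smile_i$, and with coefficients paired by $\Omega$, the value of the form on $[\alpha]$ is
\begin{equation}\label{eq:RY}
\begin{aligned}
&\sum_{i\ge0}(a^*\alpha\smile_i\alpha)(\gamma_i)_0&&\text{for $d$ odd},\\
&\sum_{i\ge0}(a^*\alpha\smile_i\delta\alpha)(\gamma_i)_0+\varepsilon\sum_{i\ge0}(a^*\alpha\smile_i\alpha)(a\gamma_{i+1})_0&&\text{for $d$ even}.
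\end{aligned}
\end{equation}

\begin{prop}
The function $q$ does not depend on the simplex. It equals \eqref{eq:RY} for all choices of $\Sigma$, $\gamma_i$ and $\alpha$.
\end{prop}

\begin{proof}
We show that both expressions are instances of one formula, and that this formula is independent of all choices.

\emph{The general formula.} For any fan $\Sigma$, let $D(\Sigma)\subset S^{d-1}\times S^{d-1}$ be the union of the products $\sigma\times\tau$ of disjoint closed cells. Let $G$ be its integral cellular chain complex. The exchange of factors acts by $T(\sigma\times\tau)=(-1)^{|\sigma||\tau|}\tau\times\sigma$. This action is free, so $\ker(1\mp T)=\operatorname{im}(1\pm T)$. Let $\pr$ be the chain map given by projection to the second factor. Call $w\in G_{d-1}$ a \emph{half-cycle} if, for some $w'\in G_{d-2}$,
\begin{equation}
\partial w=(1-\chi T)w',\qquad\pr(1+\chi T)w=[S^{d-1}].
\end{equation}
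Define cochains on $D(\Sigma)$ by $(\alpha\times\beta)(\sigma\times\tau)=\omega(\alpha_\sigma,\beta_\tau)$. For $\alpha\in Z$, put
\begin{equation}
q_w(\alpha)=c(w)+c'(w'),\qquad
(c,c')=\begin{cases}(\alpha\times\alpha,\ 0),&d\text{ odd},\\(\alpha\times\delta\alpha,\ \varepsilon\,\alpha\times\alpha),&d\text{ even}.\end{cases}
\end{equation}
We have $(\alpha\times\beta)T=\varepsilon(-1)^{|\alpha||\beta|}\beta\times\alpha$ and $\varepsilon=(-1)^m$. Together with the Leibniz rule and, for even $d$, the isotropy of $L$, these give
\begin{equation}
c\,\partial=0,\qquad c\,(1-\chi T)+c'\partial=0,\qquad c'(1+\chi T)=0 .
\end{equation}
By the last identity, the choice of $w'$ is immaterial. By the first two, $q_w(\alpha)$ depends on $w$ only through its class in the homology of $G/(1-\chi T)G$. This is the homology of $D(\Sigma)/T$ with coefficients in the local system $\mathbb Z^\chi$ on which the double cover acts by $\chi$.

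\emph{Independence of choices.} Let $W$ be the space of ordered pairs of distinct points of the unit sphere. The homotopy
\[
(y,z)\longmapsto\Big(\frac{y-tz}{\|y-tz\|},\frac{z-ty}{\|z-ty\|}\Big),\qquad0\le t\le1,
\]
retracts $W$ equivariantly onto the sphere of antipodal pairs. So $W/T\simeq\mathbb{RP}^{d-1}$, and $\pr(1+\chi T)$ induces the transfer $H_{d-1}(\mathbb{RP}^{d-1};\mathbb Z^\chi)\to H_{d-1}(S^{d-1})$. The transfer is injective, since it is injective on cellular chains and there are no boundaries in the top degree. Thus any two half-cycles $w_1,w_2$, on fans $\Sigma_1,\Sigma_2$, are homologous in $W/T$.

Every compact subset of $W$ lies in $D(\Sigma')$ for a sufficiently fine common refinement $\Sigma'$. The subdivisions of $w_1,w_2$ are therefore homologous in some $D(\Sigma')/T$. As the maps $\pi_1,\pi_2$ of \eqref{eq:refine} are transposes of subdivision, we obtain
\begin{equation}\label{eq:compare}
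q_{w_1}(\pi_1\alpha')=q_{w_2}(\pi_2\alpha')
\end{equation}
for every representative $\alpha'$ on $\Sigma'$. Each $\pi_j$ is surjective in every degree, since a support near a cone can be partitioned among the pieces of that cone. Hence $\pi_j$ is onto on $Z_0$. It is bijective on $A$, so it is onto on $Z$ as well. By \eqref{eq:compare}, it remains to write $q$ and \eqref{eq:RY} in the form $q_w$.

\emph{The simplex.} Let $\zeta=\sum\sgn(I,J)\,\sigma_I\times\sigma_J$, summed over ordered partitions of $[d]$ into two nonempty sets. The sign identity used after \eqref{eq:wedge} gives $\partial\zeta=0$. Directly from the formula, $T\zeta=\chi\zeta$ and $\pr\zeta=[S^{d-1}]$. So choosing one term from each $T$-orbit gives a half-cycle $w$.

For odd $d$, the equality $q_w=q$ is immediate. For even $d$, choose the terms with $|I|>|J|$. Then $c(w)=0$. In $\partial w$ everything cancels except the terms with $|I|=|J|=m$, whose coefficients are $\sgn(C,I,J)=\varepsilon s(I,J)$. We may thus take $w'=\varepsilon\sum_{\{I,J\}}s(I,J)\,\sigma_I\times\sigma_J$, with each pair ordered arbitrarily. Again $q_w=q$.

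\emph{Higher cup products.} Let $\Delta_i$ be the transpose of $\smile_i$, so that $(f\smile_ig)(\gamma)=(f\times g)(\Delta_i\gamma)$ for integral cochains, and put $\Delta_{-1}=0$. Steenrod's coboundary formula \cite[Theorem~5.1]{Steenrod} states that, on chains of degree $j$,
\begin{equation}
\Delta_i\partial-\partial\Delta_i=(-1)^{j+i-1}\big((-1)^i+T\big)\Delta_{i-1}.
\end{equation}
The map $\Delta_i$ sends a cell to products of its faces, and $(a\times a)\Delta_i=\Delta_ia$ because $a$ preserves the order on each cell. A cell is disjoint from its antipode, so $\nabla_i=(a\times1)\Delta_i$ takes values in $G$. It satisfies
\begin{equation}
\partial\nabla_i\gamma_i=\nabla_i\partial\gamma_i-\chi(-1)^i\nabla_{i-1}\gamma_i-\chi T\nabla_{i-1}a\gamma_i .
\end{equation}
Summing over $i$ and using \eqref{eq:gamma}, we find $\partial w=(1-\chi T)w'$ for
\begin{equation}
w=\sum_{i\ge0}\nabla_i\gamma_i,\qquad w'=\sum_{i\ge0}\nabla_ia\gamma_{i+1}.
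\end{equation}
For $i>0$, the product $\smile_i$ vanishes when either factor has degree $0$, so $\pr\nabla_i=\pr T\nabla_i=0$. Moreover $\pr\nabla_0=1$ and $\pr T\nabla_0=a$. Hence $\pr(1+\chi T)w=(1+\chi a)\gamma_0=[S^{d-1}]$, and $w$ is a half-cycle. The expression $q_w(\alpha)$ is \eqref{eq:RY}, term by term.
\end{proof}

\end{document}
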